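\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lh}{lh}

\begin{document}
\title{Analytic sets and sum ranges in Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46A11, 46A04, 40A05, 03E15}
\begin{abstract}
We determine which subsets of a Fr\'echet space are sum ranges of convergent series. In a nuclear space they are the closed affine subspaces, by a theorem of Banaszczyk. We prove that in every other Fr\'echet space, Montel spaces included, they are exactly the nonempty analytic sets. Hence a Fr\'echet space is nuclear as soon as all its sum ranges are convex, or all are closed, or all are Borel. In a separable non-nuclear Fr\'echet space the set of series with convex sum range is $\bPi^1_2$-complete.
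\end{abstract}
\maketitle

\section{Statement of the main results}
The sum range of a sequence $\mathbf x=(x_i)$ in a locally convex space $X$ is the set $\SR(\mathbf x)$ of the sums of all convergent rearrangements of $\sum x_i$. If $X$ is finite-dimensional and $\sum x_i$ converges, the L\'evy--Steinitz theorem gives
\begin{equation}\label{eq:LS}
\SR(\mathbf x)=\sum_i x_i+\bigcap\Bigl\{\ker\psi \Bigm| \psi\in X',\ \sum_i|\psi(x_i)|<\infty\Bigr\}.
\end{equation}
Banaszczyk proved that \eqref{eq:LS} holds for all convergent series in a Fr\'echet space if \cite{B90} and only if \cite{B93} the space is nuclear; see also \cite{BD}. The failure of \eqref{eq:LS} does not tell us which sets are sum ranges in a non-nuclear space. One restriction is easy to see: a sum range is analytic.

Our main result is that there is no other restriction: \emph{in a non-nuclear Fr\'echet space every nonempty analytic set is the sum range of a convergent series} (Theorem~\ref{th:main}). So there is nothing between the L\'evy--Steinitz behavior and complete freedom, and nuclearity is characterized by the convexity, the closedness, or the Borelness of all sum ranges (Corollary~\ref{cor:nuclear}). For example, consider the spaces of real sequences $(\alpha_n)_{n\ge3}$ with norms $(\sum\alpha_n^2w_n^{2k})^{1/2}$, $k\in\omega$. For $w_n=n$ the sum ranges are the closed affine subspaces, while for $w_n=\log n$ they are all the nonempty analytic sets. Our series depend continuously on a parameter (Theorem~\ref{th:param}). It follows that in a separable non-nuclear space the sequences with convex sum range, and those with closed sum range, form $\bPi^1_2$-complete sets (Theorem~\ref{th:complete}).

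The problem goes back to Problem 106 of the Scottish Book, where Banach asked whether sum ranges in Banach spaces are convex. Marcinkiewicz found a counterexample in $L^2$, and V.~Kadets \cite{K86} found one in each infinite-dimensional Banach space. Ostrovskii obtained a non-closed sum range, and M.~Kadets, Wo\'zniakowski and Kornilov obtained one with exactly two points; see \cite{KW,KK}. The strongest published realization theorem known to us is that of Wojtaszczyk \cite{W}: every nonempty finite subset of an infinite-dimensional Banach space is a sum range. He records the general description as an open problem. These examples are carried into a given Banach space by Dvoretzky's theorem. That method is not available in a Montel space, which has no infinite-dimensional normable subspace. For a general non-nuclear Fr\'echet space we know of no earlier construction even of a two-point sum range.

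The plan of the proof comes from the work of Andretta and Camerlo \cite{AC} on the range of the density function. They label the binary tree so that a given analytic set consists of the limits of the labels along the branches with infinitely many $1$s. They then build an object whose behavior is read off from these limits, and which can be made to oscillate on the unwanted branches. The passage from a parametrized construction to $\bPi^1_2$-completeness is also theirs. Here the object is a series, and the work lies in forcing each convergent rearrangement to follow one branch.

For this we use finite blocks of terms that can be summed cheaply in several incompatible ways, an idea that originates in the two-point example \cite{KW}. The use of volume ratios to detect non-nuclearity is due to Banaszczyk. The main obstacle in a Fr\'echet space is that non-nuclearity may be visible only in a very sparse sequence of dimensions, with a loss that is a power of the dimension. The blocks of Section~\ref{sec:construction} are designed to pass information from one such dimension to the next.

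\section{Notation and preliminaries}
\subsection{Sequences}
We write $\pre n2$ for the set of binary words of length $n$, and $\lh t$ for the length of $t$. The word $t^-$ is $t$ without its last digit, and $\ell(t)$ is the number of $1$s in $t$. As in \cite{AC}, $\hat t\in\pre{<\omega}\omega$ lists the lengths of the (possibly empty) runs of $0$s preceding each $1$ of $t$, so that $\lh\hat t=\ell(t)$. The same rule defines a bijection $y\mapsto\hat y$ from the set $\mathcal N$ of all $y\in\pre\omega2$ with infinitely many $1$s onto $\pre\omega\omega$.

\subsection{Fr\'echet spaces}
Scalars are real; a complex space is regarded as a real one. Seminorms are assumed to be continuous, and $B_p$ is the closed unit ball of $p$. A \textbf{cofinite subspace} is a closed linear subspace of finite codimension. The Kolmogorov diameter $d_n(K,B_p)$ is the infimum of all $r$ such that $K\subseteq rB_p+E$ for some subspace $E$ of dimension at most $n$. We use the following classical facts about a Fr\'echet space $X$; see \cite{Pie} for the first two.
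\begin{enumerate}[label=(F\arabic*),leftmargin=2.5pc]
\item\label{F1} If for each seminorm $p$ there is a seminorm $q$ with $d_n(B_q,B_p)=O(n^{-4})$, then $X$ is nuclear.
\item\label{F2} $X$ is nuclear iff every unconditionally convergent series converges absolutely. So if $X$ is not nuclear, each separable subset lies in a separable closed non-nuclear subspace.
\item\label{F3} (Mazur) Given a finite-dimensional $E\subseteq X$ and finitely many seminorms, there is a cofinite $Y$ such that $q(e)\le2q(e+y)$ for $e\in E$, $y\in Y$ and each of the given seminorms $q$.
\item\label{F4} (Dvoretzky) If $Y/(Y\cap\ker p)$ is infinite-dimensional and $H$ is a finite-dimensional Euclidean space, there is a linear $J\colon H\to Y$ with $\|h\|\le p(Jh)\le2\|h\|$.
\end{enumerate}

\subsection{Gaussian vectors}
Let $g$ be a standard Gaussian vector in $\R^n$, $n\ge2$. There is an absolute constant $C$ such that for each $n$-dimensional normed space $(E,q)$ some isomorphism $u\colon\R^n\to E$ satisfies
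\begin{equation}\label{eq:MM}
\E\,q(ug)\le1,\qquad \vol(u^{-1}B_q)^{1/n}\le C\log n .
\end{equation}
This is the $\ell$-ellipsoid estimate of Figiel, Tomczak-Jaegermann and Pisier, combined with Urysohn's inequality \cite[Chapters 1--3]{Pis}. By Gaussian concentration we may also assume that $\Pr(q(ug)>s)\le Ce^{-s^2/C}$.

\subsection{Analytic sets}
A set is \textbf{analytic} if it is empty or a continuous image of $\pre\omega\omega$. Our reference is \cite{Ke}. If $X$ is a separable Fr\'echet space, the relation ``$v\in\SR(\mathbf x)$'' is analytic in $\pre\omega X\times X$, being the projection of a Borel set along the Polish space of permutations of $\omega$. Since a series lies in a separable closed subspace, sum ranges are analytic in every Fr\'echet space. For $\mathcal A\subseteq\pre\omega2\times X$ we write $\mathcal A_{(\xi)}=\{v\mid(\xi,v)\in\mathcal A\}$.

\section{Some basic results}
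\subsection{Euclidean spaces inside a non-nuclear space}
For seminorms $p\le q$ and a subspace $Y$, let $v_n(q,p;Y)$ be the supremum of
\[
\bigl(\vol(B_q\cap E)/\vol(B_p\cap E)\bigr)^{1/n}
\]
over the $n$-dimensional $E\subseteq Y$ on which $p$ is a norm. It is $0$ if there is no such $E$. The next lemma is a form of Banaszczyk's volume criterion.

\begin{lemma}\label{lem:volume}
If $X$ is not nuclear, there is a seminorm $p$ such that, for all $q\ge p$ and all cofinite $Y$, the sequence $v_n(q,p;Y)$ is not $O(n^{-1/50})$.
\end{lemma}

\begin{proof}
Suppose not, and fix $p$. Volume ratios multiply along a chain of seminorms. So applying the assumption $250$ times and intersecting the subspaces gives $q\ge p$ and a cofinite $Y$ with $v_n(q,p;Y)=O(n^{-5})$.

Suppose that $d=d_{n-1}(B_q\cap Y,B_p)>0$. Choose $y_1,\dots,y_n\in B_q\cap Y$, each at $p$-distance at least $d/2$ from the span of its predecessors. Use them as a basis of their span $E$. Then $\vol(B_q\cap E)\ge2^n/n!$. On $B_p\cap\operatorname{span}(y_1,\dots,y_i)$ the last coordinate has modulus at most $2/d$, and among parallel sections of a symmetric convex body the central one is the largest. Hence $\vol(B_p\cap E)\le(4/d)^n$ by induction. It follows that $d\le2n\,v_n(q,p;Y)=O(n^{-4})$.

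Let $q'$ be the composition of $q$ with a continuous projection onto $Y$. Then $B_{q'}$ is the sum of $B_q\cap Y$ and a finite-dimensional space, so $d_n(B_{q'},B_p)=O(n^{-4})$. By \ref{F1}, $X$ is nuclear.
\end{proof}

The following substitute for Dvoretzky's theorem gives a lower bound everywhere, but an upper bound only on a prescribed finite set.

\begin{proposition}\label{prop:embed}
A non-nuclear Fr\'echet space has a seminorm $p$ with the following property. For every seminorm $q$ and every cofinite $Y$ there are arbitrarily large powers of two $N$ such that, whenever $H$ is Euclidean, $\mathcal D\subseteq H$ and $\dim H,|\mathcal D|\le N^5$, some linear $J\colon H\to Y$ satisfies
\[
\|h\|\le p(Jh)\quad(h\in H),\qquad q(Jh)\le N^{1/4}\|h\|\quad(h\in\mathcal D).
\]
\end{proposition}

\begin{proof}
Take $p$ from Lemma~\ref{lem:volume}, and assume that $q\ge p$. For arbitrarily large $n$ there is an $n$-dimensional $E\subseteq Y$ with volume ratio at least $n^{-1/50}$. Let $N$ be the power of two with $N^6\le n<(2N)^6$. Take $u$ as in \eqref{eq:MM}, and let $\tau=n^{-1/25}$. The Gaussian density is at most $1$, so for large $n$
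\[
\Pr(p(ug)\le\tau)\le\tau^n\vol\bigl(u^{-1}(B_p\cap E)\bigr)\le(Cn^{-1/50}\log n)^n\le2^{-n}.
\]
Let $G=u\Gamma$, where $\Gamma\colon H\to\R^n$ is a standard Gaussian matrix. For a unit vector $h$, the vector $Gh$ is distributed as $ug$. The sphere of $H$ has a $\tau/(2n)$-net with at most $(5n^2)^{n^{5/6}}=2^{o(n)}$ points. Therefore, with probability tending to $1$, both of the following hold:
\begin{itemize}
\item $p(Gh)>\tau$ on this net;
\item $q(Gh)\le\|h\|\log n$ on $\mathcal D$ and on a fixed orthonormal basis.
\end{itemize}
The second gives $p(Gh)\le n\|h\|$ for all $h$. With the first, it gives $p(Gh)\ge\tau\|h\|/2$ for all $h$. Put $J=2G/\tau$, and note that $2n^{1/25}\log n\le N^{1/4}$ for large $n$.
\end{proof}

\subsection{Sets that depend on one coordinate}
Let $\Omega$ be a finite probability space, and let $e_a$ be $\nu$ random variables on it, any four of which are independent. For $f\in L^2(\Omega)$ put
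\[
P_af=\E(f\mid e_a)-\E f,\qquad Rf=f-\E f-\sum_aP_af .
\]
The maps $\E$, $P_a$, $R$ are orthogonal projections with mutually orthogonal ranges. The next lemma is an elementary relative of the Friedgut--Kalai--Naor theorem \cite{FKN}; compare also the auxiliary lemmas of \cite{W}.

\begin{lemma}\label{lem:dictator}
Let $f\le f'$ be $\{0,1\}$-valued, with $\|Rf\|,\|Rf'\|\le\eta$. Then for $a\ne a'$
\[
\|P_af\|\,\|P_{a'}f'\|\le2(\nu+3)\eta .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto the span of the products of a centered function of $e_a$ with a centered function of $e_{a'}$. By independence, $Q$ kills every function of at most two of the variables, unless these are $e_a$ and $e_{a'}$. In particular $\|Qf\|=\|QRf\|\le\eta$. Put $h=f-Rf$ and $h'=f'-Rf'$. Then
\[
Q(hh')=P_af\cdot P_{a'}f'+P_{a'}f\cdot P_af'.
\]
We have $|h|\le\nu+1$ and $ff'=f$, so $\|hh'-f\|\le(\nu+2)\eta$. Thus $\|Q(hh')\|\le\kappa$, where $\kappa=(\nu+3)\eta$. The two products above have norms $\alpha=\|P_af\|\|P_{a'}f'\|$ and $\alpha'=\|P_{a'}f\|\|P_af'\|$, so $|\alpha-\alpha'|\le\kappa$. The same computation for the pairs $(f,f)$ and $(f',f')$ bounds $\|P_af\|\|P_{a'}f\|$ and $\|P_af'\|\|P_{a'}f'\|$ by $\kappa/2$. Hence $\alpha\alpha'\le\kappa^2/4$, and $\alpha\le3\kappa/2$.
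\end{proof}

\subsection{Labelling the binary tree}
Let $p=p_0\le p_1\le\cdots$ generate the topology of $X$, with $p\ne0$. Fix $x_*\in X$ and $\varphi\in X'$ such that $|\varphi|\le p$ and $\varphi(x_*)=p(x_*)=1$. The following labelling adapts those of \cite{AC}. The additional clause (a) places the increments in a Bishop--Phelps cone, so that a positive combination of them is controlled by $\varphi$, even when they come from different branches.

\begin{lemma}\label{lem:label}
Let $\mathcal A\subseteq\pre\omega2\times X$ be nonempty and analytic. There are $a\colon\pre{<\omega}2\to X$ and maps $\iota_\xi\colon\pre{<\omega}2\to\omega$, for $\xi\in\pre\omega2$, such that:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $p(a(t)-a(t^-))\le3\varphi(a(t)-a(t^-))$ whenever $\ell(t^-)\ge1$;
\item $\sum_np_j(a(y\res (n+1))-a(y\res n))<\infty$ for all $y\in\pre\omega2$ and all $j$, so that $c(y)=\lim_na(y\res n)$ exists;
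\item $\iota_\xi(t^-)\le\iota_\xi(t)\le\ell(t)$, and $\iota_\xi(t)$ depends only on $t$ and $\xi\res\lh t$;
\item $\mathcal A_{(\xi)}=\{c(y)\mid\iota_\xi(y\res n)\to\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(g_1,g_2)\colon\pre\omega\omega\to\mathcal A$ be a continuous surjection. Choose nonempty closed sets $Z_u$, for $u\in\pre{<\omega}\omega$, with $Z_\emptyset=\pre\omega\omega$ and $Z_u=\bigcup_kZ_{u^\frown k}$. Choose them so small that, when $\lh u=l\ge1$:
\begin{itemize}
\item $Z_u$ has diameter at most $2^{-l}$;
\item the image of $Z_u$ under $g_2$ has $p_l$-diameter at most $2^{-l}$;
\item $g_1(r)\res l$ has a constant value $\sigma_u$ for $r\in Z_u$.
\end{itemize}
Pick $x_u$ in the image of $Z_u$ under $g_2$. If $\ell(t)=0$, put $a(t)=0$ and $\iota_\xi(t)=0$. Otherwise put
\[
a(t)=x_{\hat t}-2^{2-\ell(t)}x_*,
\]
and let $\iota_\xi(t)$ be the length of the longest common initial segment of $\xi$ and $\sigma_{\hat t}$.

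If $t$ ends in $0$, then $a(t)=a(t^-)$. If it ends in $1$ and $l=\ell(t^-)\ge1$, then $a(t)-a(t^-)=\Delta+2^{1-l}x_*$ with $p_l(\Delta)\le2^{-l}$. This gives (a) and (b), and (c) is clear. For $y\in\mathcal N$ the sets $Z_{\hat y\res l}$ shrink to a point $r(y)$. The map $r$ is onto, and $c(y)=g_2(r(y))$. Finally, $\iota_\xi(y\res n)\to\infty$ iff $y\in\mathcal N$ and $g_1(r(y))=\xi$. This gives (d).
\end{proof}

\section{The construction}\label{sec:construction}
This section is devoted to the proof of the following result.

\begin{theorem}\label{th:param}
Let $X$ be a separable non-nuclear Fr\'echet space, and let $\mathcal A\subseteq\pre\omega2\times X$ be nonempty and analytic. There is a continuous map $\pre\omega2\to\pre\omega X$, $\xi\mapsto\mathbf x^\xi$, such that $\SR(\mathbf x^\xi)=\mathcal A_{(\xi)}$ for all $\xi$.
\end{theorem}

\subsection{Two types of spaces}
Let $p$ be as in Proposition~\ref{prop:embed}; any larger seminorm would do as well. Say that $X$ is of \textbf{type I} if $p$ can be chosen so that each seminorm is bounded by a multiple of $p$ on some cofinite subspace. Otherwise $X$ is of \textbf{type II}. Fix seminorms $p=p_0\le p_1\le\cdots$ generating the topology, as follows.
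\begin{itemize}
\item In type I, $p_j\le\kappa_jp$ on a cofinite subspace $Y_j$, for some constant $\kappa_j$.
\item In type II, $p_{j+1}$ is not bounded by a multiple of $p_j$ on any cofinite subspace.
\end{itemize}
The two types differ only in the way unwanted branches are made to diverge. Fix $\varphi,a,\iota_\xi,c$ as in Lemma~\ref{lem:label}, and a sequence $(\psi_n)_{n\ge1}$ in $X'$ that separates points.

\subsection{Blocks and defects}
For $n\ge1$ let
\[
M_n=\{t\in\pre n2\mid\ell(t^-)\ge1\},\qquad V_n=\{b_n\}\cup\pre{n-1}2,
\]
where $b_n$ is a new symbol. The elements of $M_n$ are the \textbf{moves} of level $n$.

Below we shall choose a nondecreasing sequence of powers of two $N_n>2^n$. Let $\F_n$ be the field with $N_n$ elements. Let $\Omega_n$ be the set of polynomials of degree at most $3$ over $\F_n$, with the uniform probability and a fixed linear order. Assign distinct points of $\F_n$ to the elements $a$ of $M_n\cup\{*\}$, and let $e_a\colon\Omega_n\to\F_n$ be the evaluation at the point assigned to $a$. These variables are uniform, and any four are independent. So $P_a$ and $R$ are defined on $L^2(\Omega_n)$, and we identify $P_af$ with an element of $L^2(\F_n)$. The sets $\{e_a=j\}$ are the \textbf{slices} of $\Omega_n$.

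Fix a map $\chi_n\colon\F_{n+1}\to\F_n$ whose fibers have equal size, and call $\chi_n\circ e_*$ the \textbf{color} on $\Omega_{n+1}$. For $f\in L^2(\Omega_{n+1})$ define $\bar Pf\in L^2(\F_n)$ by
\[
\bar Pf(j)=\E(f\mid\chi_n\circ e_*=j)-\E f .
\]
Then $\|\bar Pf\|\le\|P_*f\|$.

Each $v\in V_n$ names a \textbf{block}, which is a copy of $\Omega_n$. The series will be indexed by the disjoint union $I$ of all blocks. The move $t\in M_n$ is meant to use up, in step, the blocks of $V_n\setminus\{t^-\}$ along the slices of $e_t$, and the block $t\in V_{n+1}$ color by color. The colors are the link between the sizes $N_n$ and $N_{n+1}$.

For a finite $F\subseteq I$, let $f_v$ be the indicator of the part of $F$ in the block $v$, and let $\mu_v=\E f_v$. The \textbf{defect} $D_n(F)$ is the vector, in the Euclidean direct sum of the appropriate spaces, with entries
\begin{enumerate}[label=(D\arabic*),leftmargin=2.5pc]
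\item\label{D1} $Rf_v$ for $v\in V_n$, and $P_*f_{b_n}$;
\item\label{D2} $P_tf_v-P_tf_{b_n}$ for $t\in M_n$ and $v\in V_n\setminus\{t^-\}$;
\item\label{D3} $\bar Pf_t-P_tf_{b_n}$ for $t\in M_n$;
\item\label{D4} the number $\sum_{s\in\pre n2}\mu_s-\mu_{b_n}-(2^n-1)\mu_{b_{n+1}}$.
\end{enumerate}
It involves only the blocks in $V_n\cup V_{n+1}$. It vanishes when these are all empty or all full. Given a weight $W_n\ge1$, put
\[
\Pi_n(F)=\bigl(W_nD_n(F),\ (\beta_tP_tf_{b_n})_{t\in M_n}\bigr),
\]
where $\beta_t=2^{-\iota_\xi(t)}$ in type I and $\beta_t=0$ in type II. This vector lies in a Euclidean space $H_n$ that does not depend on $N_{n+1}$, and $\dim H_n\le N_n^5$ if $N_n$ is large. There is a constant $C_n$, depending only on $n$, such that for a set $G$ of measure $\mu$ in a single block
\begin{equation}\label{eq:small}
\|D_n(G)\|\le C_n\sqrt\mu,\qquad\|\Pi_n(G)\|\le C_nW_n\sqrt\mu .
\end{equation}

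We shall choose linear maps $J_n\colon H_n\to X$ and vectors $z_{n,l}\in X$ for $l\le n$, with $z_{0,0}=0$. Put $\tilde a(t)=a(t)+z_{n,\iota_\xi(t)}$ for $t\in\pre n2$, and define
\begin{gather*}
U^n(F)=\sum_{s\in\pre n2}(\mu_s-\mu_{b_{n+1}})\,\tilde a(s),\qquad U(F)=\sum_{n\ge0}U^n(F),\\
S(F)=U(F)+\sum_{n\ge1}J_n\Pi_n(F).
\end{gather*}
These are finite sums, and they are additive in $F$. The terms of our series are $x_i^\xi=S(\{i\})$ for $i\in I$, so that $S(F)=\sum_{i\in F}x^\xi_i$. The choices below do not depend on $\xi$. Hence each term depends on finitely many digits of $\xi$, and after $I$ is identified with $\omega$ the map $\xi\mapsto\mathbf x^\xi$ is continuous.

\subsection{The choice of the parameters}
A \textbf{piece of level $n$} is a set of one of two kinds:
\begin{itemize}
\item an initial segment of a slice in a block of $V_n$;
\item a union of $e_*$-slices of a single color $j$ in a block $t\in\pre n2$.
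\end{itemize}
Its measure is at most $1/N_n$. For a piece $G$ of the second kind, $\Pi_{n+1}(G)=0$. Moreover $\Pi_n(G)$ is a multiple, by a factor in $[0,1]$, of the value $h_{t,j}$ of $\Pi_n$ on the whole color class, and $h_{t,j}$ does not depend on $N_{n+1}$.

We construct recursively cofinite subspaces $X_1\supseteq X_1'\supseteq X_2\supseteq X_2'\supseteq\cdots$. We always take $X_n$ inside the kernels of $\varphi,\psi_1,\dots,\psi_n$, and in type I also inside $Y_0\cap\dots\cap Y_n$. Stage $n\ge1$ has three steps.

\emph{Step 1.} In type I put $z_{n,l}=0$. In type II choose $z_{n,l}\in X_n$ with
\[
p_l(z_{n,l})\le2^{-n},\qquad p_{l+1}(z_{n,l})\ge2^n\qquad(l\le n).
\]
Obtain $X_n'\subseteq X_n$ by applying \ref{F3} to $p_0,\dots,p_{n+1}$ and to the span of all the vectors $z_{n',l}$ and spaces $J_{n'}H_{n'}$ chosen so far.

\emph{Step 2.} Let $\Lambda_n\ge1$ be nondecreasing in $n$ and bound $p_n(\tilde a(t))$ for all $\xi$ and all $t$ with $\lh t\le n$. Put
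\begin{gather*}
\gamma_n=4^{-2n-4}\Lambda_n^{-2},\qquad\delta_n=2^{-n-1}\gamma_n,\qquad\eta_n=2^{-n-6}\delta_n^2,\\
L_n=2^{n+1}\Lambda_n,\qquad W_n=64L_n/\eta_n .
\end{gather*}

\emph{Step 3.} Choose $N_n$ and $J_n\colon H_n\to X_n'$ so that $\|h\|\le p(J_nh)$ for all $h$, and
\begin{gather}
N_n^{-4}\le\gamma_n,\qquad\|D_n(\{i\})\|\le\eta_n/2\quad(i\in I),\label{eq:step}\\
p_n(S(G))\le4^{-n}\quad\text{for every piece $G$ of level $n$ and every $\xi$.}\label{eq:piece}
\end{gather}
This is possible for the following reasons. By \eqref{eq:small}, condition \eqref{eq:step} holds for large $N_n$.

In type II, let $\mathcal D$ consist of the vectors $h_{t,j}$ and of the vectors $\Pi_n(G)$ for the pieces $G$ of the first kind. It has $O(N_n^4)$ elements and does not depend on $\xi$. Take $N_n$ and $J_n$ from Proposition~\ref{prop:embed}, with $q=p_n$ and $Y=X_n'$.

In type I, that proposition shows that \ref{F4} applies to $X_n'$. We take $J_n$ from \ref{F4}, so that
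\begin{equation}\label{eq:typeI}
p_j(J_nh)\le2\kappa_j\|h\|\qquad(j\le n,\ h\in H_n).
\end{equation}

In both types, a piece $G$ of level $n$ has $p_n(J_n\Pi_n(G))\le C_nW_nN_n^{-1/4}$ once $N_n$ is large. Also $p_n(U(G))\le2^n\Lambda_n/N_n$. The only other possible contribution to $S(G)$ is $J_{n-1}\Pi_{n-1}(G)$. Its $p_n$-value is $O(N_n^{-1/2})$, because $J_{n-1}$ is already fixed. So \eqref{eq:piece} holds for large $N_n$.

Finally obtain $X_{n+1}\subseteq X_n'$ by applying \ref{F3} as in Step 1, now with $J_nH_n$ included.

\smallskip
Consider a finite sum $w=\sum_n(z_n+J_nh_n)$, where $z_n$ is in the span of the $z_{n,l}$. Each summand is a difference of two partial sums. So the applications of \ref{F3} give
\begin{equation}\label{eq:separate}
\|h_n\|\le4p(w),\qquad p_j(z_n)\le4p_j(w)\quad(j\le n).
\end{equation}

\subsection{From branches to rearrangements}
From now on $\xi$ is fixed, and we write $\iota$ for $\iota_\xi$.

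\begin{proposition}\label{prop:forward}
If $\iota(y\res n)\to\infty$, then $c(y)\in\SR(\mathbf x^\xi)$.
\end{proposition}

\begin{proof}
Choose $m$ with $\ell(y\res m)\ge1$. First enumerate the blocks in $V_1\cup\dots\cup V_m$ and the block $y\res m$. Then, for $n=m+1,m+2,\dots$, perform the move $t=y\res n$. It has one round for each $j\in\F_n$. In this round enumerate the slices $\{e_t=j\}$ of the blocks in $V_n\setminus\{t^-\}$. Then enumerate the points of color $j$ in the block $t$, one $e_*$-slice at a time. Each slice is listed in increasing order. In this way every element of $I$ is listed exactly once.

Let $F$ be the set listed after a fraction $\lambda$ of the rounds of move $t$. The blocks of lower level and the block $t^-$ are full. The other blocks of $V_n$ carry one and the same function of $e_t$. The block $t$ carries the corresponding function of the color, and all remaining blocks are empty. By independence, all entries \ref{D1}--\ref{D3} vanish at all levels. The entry \ref{D4} is $\lambda-\lambda=0$ at level $n$. At level $n-1$ it is
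\[
1+(2^{n-1}-1)\lambda-1-(2^{n-1}-1)\lambda=0,
\]
and it is clearly $0$ at the other levels. Hence
\[
S(F)=(1-\lambda)\tilde a(t^-)+\lambda\tilde a(t)+J_n\Pi_n(F),\qquad\|\Pi_n(F)\|\le\beta_t .
\]
Since $\iota(y\res n)\to\infty$, we have $\tilde a(y\res n)\to c(y)$. The last term is $0$ in type II, and it tends to $0$ in type I by \eqref{eq:typeI}.

In the middle of a round, the listed set is the disjoint union of such an $F$ and at most $2^{n-1}+2$ pieces of level $n$ or $n+1$. By \eqref{eq:piece} these contribute $O(2^{-n})$ in $p_n$. So the partial sums converge to $c(y)$.
\end{proof}

\subsection{From rearrangements to branches}
Let $F_k$ be the set of the first $k$ elements in some enumeration of $I$. Fix $m\ge2$ and $K\le\omega$, and suppose that
\begin{equation}\label{eq:tame}
\|D_n(F_k)\|\le\eta_n\qquad(n\ge m,\ k<K).
\end{equation}
A move $t\in M_n$, with $n\ge m$, is \textbf{active} if $\|P_tf_{b_n}\|>\delta_n$ at some time $k<K$.

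\begin{lemma}\label{lem:structure}
Assume \eqref{eq:tame}, and let $n,l\ge m$ and $k<K$.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item There is at most one active move $t_n$ of level $n$. If $t_n$ and $t_{n+1}$ both exist, then $t_{n+1}^-=t_n$.
\item If $t_n$ exists, then $\|f_{b_n}-\mu_{b_n}-P_{t_n}f_{b_n}\|\le\gamma_n/2$ at time $k$. Otherwise $\mu_{b_n}\le\gamma_n$.
\item Let $\lambda_n$ be the value of $\mu_{b_n}$ at time $k$ if $t_n$ exists. Otherwise let $\lambda_n=0$ and omit the terms containing it. Then
\[
\sum_{n\ge l}U^n(F_k)=\lambda_l\tilde a(t_l)+\sum_{n>l}\lambda_n\bigl(\tilde a(t_n)-\tilde a(t_n^-)\bigr)+\varrho,\qquad p_l(\varrho)\le2^{1-l}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The states of a block at any two times are nested. So by \ref{D1} and Lemma~\ref{lem:dictator}, for $v\in V_n$ and $a\ne a'$, the product of $\|P_af_v\|$ at one time and $\|P_{a'}f_v\|$ at another is at most $2^{n+3}\eta_n=\delta_n^2/8$. Taking $v=b_n$ gives uniqueness.

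Suppose that $t_{n+1}^-\ne t_n$, and consider the block $v=t_n\in V_{n+1}$. By \ref{D3}, at some time $\|P_*f_v\|\ge\|\bar Pf_v\|>\delta_n/2$. By \ref{D2}, at some time $\|P_{t_{n+1}}f_v\|>\delta_{n+1}/2$. The product exceeds $\delta_{n+1}^2/4$, a contradiction.

(b) By \ref{D1}, the components of $f_{b_n}-\mu_{b_n}$ other than the active one have squared norms adding up to at most $\eta_n^2+2^n\delta_n^2\le\gamma_n^2/4$. If no move is active, this says that $\mu_{b_n}(1-\mu_{b_n})\le\gamma_n^2/4$. Then $\mu_{b_n}$ is always within $\gamma_n$ of $0$ or $1$. It starts at $0$ and moves by steps of size at most $\gamma_n$, by \eqref{eq:step}. So it stays near $0$.

(c) We first show that the blocks used by an active move cannot lag behind $b_n$.

\begin{claim}
Suppose that $t=t_n$ exists, and that $v=t$ or $v\in V_n\setminus\{t^-\}$. Then $\mu_v\ge\mu_{b_n}-3\sqrt{\gamma_n}$ at all times $k<K$.
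\end{claim}

\begin{proof}[Proof of the Claim]
Write $b=b_n$ and $\gamma=\gamma_n$. Let $\theta=\mu_v+\bar Pf_v$ if $v=t$, and $\theta=\mu_v+P_tf_v$ otherwise. This is a nonnegative function on $\F_n$, which we regard as a function on $\Omega_n$ through $e_t$. By (b), \ref{D2} and \ref{D3},
\[
\|(\theta-\mu_v)-(f_b-\mu_b)\|\le\gamma .
\]
On the set $\{f_b=0\}$ the function inside the norm is at least $\mu_b-\mu_v$. Hence $\mu_v\ge\mu_b-\sqrt\gamma$ as long as $1-\mu_b\ge\gamma$. If this last inequality eventually fails, then at the last time it holds we have $\mu_b\ge1-2\gamma$, and so $\mu_v\ge1-3\sqrt\gamma$. From then on $\mu_v$ can only increase.
\end{proof}

For $s\in\pre n2$ put
\[
\mu_s'=\lambda_n[s=t_n]+\lambda_{n+1}[s\ne t_{n+1}^-],
\]
where a bracket is $1$ or $0$ according to whether its condition holds. By (a), at most one of the two terms is nonzero. So the Claim gives $\mu_s\ge\mu'_s-3\sqrt{\gamma_n}$. On the other hand $\sum_s\mu'_s=\lambda_n+(2^n-1)\lambda_{n+1}$, so \ref{D4} and (b) give $\sum_s(\mu_s-\mu_s')\le2^{n+1}\gamma_n$. Together these yield
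\[
\sum_s|\mu_s-\mu_s'|\le2^{n+3}\sqrt{\gamma_n}.
\]
Also $|\mu_{b_{n+1}}-\lambda_{n+1}|\le\gamma_n$. Therefore $U^n(F_k)$ is within $2^{n+4}\sqrt{\gamma_n}\Lambda_n=2^{-n}$, in the seminorm $p_n$, of
\[
\sum_s(\mu'_s-\lambda_{n+1})\tilde a(s)=\lambda_n\tilde a(t_n)-\lambda_{n+1}\tilde a(t_{n+1}^-).
\]
Summing over $n\ge l$ proves (c).
\end{proof}

\begin{proposition}\label{prop:backward}
If $x\in\SR(\mathbf x^\xi)$, then $x=c(y)$ for some $y$ with $\iota(y\res n)\to\infty$.
\end{proposition}

\begin{proof}
Take an enumeration of $I$ such that $S_k=S(F_k)\to x$, and write $U_k=U(F_k)$. Fix $m\ge2$ with $L_m\ge\sup_kp(S_k)$. By \eqref{eq:separate},
\begin{equation}\label{eq:detect}
W_n\|D_n(F_k)\|\le\|\Pi_n(F_k)\|\le4p(S_k-U_k).
\end{equation}

\begin{claim}
$\|D_n(F_k)\|\le\eta_n/2$ for all $n\ge m$ and all $k$.
\end{claim}

\begin{proof}[Proof of the Claim]
We argue by induction on $k$; the case $k=0$ is trivial. By the induction hypothesis and \eqref{eq:step}, condition \eqref{eq:tame} holds with $K=k+1$. Apply Lemma~\ref{lem:structure}(c) with $l=m$, and write $U_k=v+v'$, where
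\[
v=\sum_{n>m}\lambda_n\bigl(a(t_n)-a(t_n^-)\bigr).
\]
The remainder $v'$ consists of $\sum_{n<m}U^n(F_k)$, the term $\lambda_m\tilde a(t_m)$, the increments of the vectors $z_{n,l}$, and $\varrho$. So
\[
p(v')\le(2^m-1)\Lambda_m+\Lambda_m+1+1\le L_m .
\]
The active moves need not yet lie on one branch. Nevertheless Lemma~\ref{lem:label}(a) gives $p(v)\le3\varphi(v)$. Since $\varphi$ vanishes on each $J_nH_n$, we have $\varphi(v)=\varphi(S_k)-\varphi(v')\le2L_m$. Hence $p(S_k-U_k)\le8L_m$. For $n\ge m$, \eqref{eq:detect} now gives $\|D_n(F_k)\|\le32L_n/W_n=\eta_n/2$.
\end{proof}

So Lemma~\ref{lem:structure} applies with $K=\omega$. Each $\mu_{b_n}$ eventually equals $1$, so by (b) there is an active move at every level $n\ge m$. By (a) there is $y\in\pre\omega2$ with $t_n=y\res n$ for $n\ge m$. Let $l\ge m$, and let $k$ be so large that all blocks of $V_1\cup\dots\cup V_l$ are full. Then $U^n(F_k)=0$ for $n<l$, and $\lambda_l=1$. Thus
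\begin{equation}\label{eq:branch}
U_k=\tilde a(y\res l)+\sum_{n>l}\lambda_n\bigl(\tilde a(y\res n)-\tilde a(y\res(n-1))\bigr)+\varrho,\qquad p_l(\varrho)\le2^{1-l}.
\end{equation}

Suppose that $X$ is of type I, or that $\iota(y\res n)\to\infty$. By Lemma~\ref{lem:label}(b) and Step 1, the increments of $\tilde a$ along $y$ are absolutely summable in each seminorm, and $\tilde a(y\res n)\to c(y)$. So \eqref{eq:branch} gives $U_k\to c(y)$. For fixed $j$, the functional $\psi_j$ kills $J_nH_n$ for $n\ge j$, while $\Pi_n(F_k)=0$ for $n<j$ and large $k$. Hence $\psi_j(S_k-U_k)$ is eventually $0$, and $x=c(y)$. It remains to show that $\iota(y\res n)\to\infty$ always holds.

\emph{Type I.} We have just seen that $S_k-U_k\to0$. Let $k_n$ be a time at which $\mu_{b_n}=1/2$; then $k_n\to\infty$. At that time $\|f_{b_n}-\mu_{b_n}\|=1/2$, so $\|P_{t_n}f_{b_n}\|\ge1/4$ by Lemma~\ref{lem:structure}(b). By \eqref{eq:detect},
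\[
2^{-\iota(y\res n)}\le4\|\Pi_n(F_{k_n})\|\le16\,p(S_{k_n}-U_{k_n})\to0 .
\]

\emph{Type II.} Suppose not. As $\iota(y\res n)$ is nondecreasing, it is eventually equal to some $j$. For large $l>j$, and $k$ as in \eqref{eq:branch}, we have
\[
S_k=a(y\res l)+\sum_{n>l}\lambda_n\bigl(a(y\res n)-a(y\res(n-1))\bigr)+\varrho+w,
\]
where
\[
w=\sum_{n\ge l}(\lambda_n-\lambda_{n+1})z_{n,j}+\sum_nJ_n\Pi_n(F_k).
\]
By the convergence of $S_k$ and Lemma~\ref{lem:label}(b), $p_{j+1}(w)\le B$ for a constant $B$ that does not depend on $l$ or $k$. Since $p_{j+1}(z_{n,j})\ge2^n$, \eqref{eq:separate} gives $|\lambda_n-\lambda_{n+1}|\le4B2^{-n}$ for $n\ge l$. But $\lambda_l=1$, and $\lambda_n=0$ for all large $n$. So $1\le8B2^{-l}$, which is false for large $l$.
\end{proof}

Propositions~\ref{prop:forward} and~\ref{prop:backward}, together with Lemma~\ref{lem:label}(d), prove Theorem~\ref{th:param}.

\section{The main result}
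We can now list the sum ranges of an arbitrary Fr\'echet space. Part (a) is Banaszczyk's theorem together with an easy converse; part (b) is our result.

\begin{theorem}\label{th:main}
Let $X$ be a Fr\'echet space, and let $A\subseteq X$ be nonempty.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item If $X$ is nuclear, $A$ is the sum range of a convergent series iff it is a closed affine subspace.
\item If $X$ is not nuclear, $A$ is the sum range of a convergent series iff it is analytic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Necessity follows from \eqref{eq:LS}, which holds by \cite{B90}. Conversely, let $A=v+Y$ with $Y$ a closed subspace. A nuclear Fr\'echet space is separable, so there is a sequence $(y_n)$ that lists a dense subset of $Y$, each element infinitely often. Choose positive integers $k_n$ with $y_n/k_n\to0$. Start the series with $v$, and then for each $n$ write the pair $y_n/k_n,-y_n/k_n$ exactly $k_n$ times. This series converges to $v$, and $\sum|\psi(x_i)|<\infty$ iff $\psi$ vanishes on $Y$. By \eqref{eq:LS} its sum range is $A$.

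(b) Sum ranges are analytic. Conversely, let $A$ be analytic. By \ref{F2} we may assume that $X$ is separable. Theorem~\ref{th:param}, applied to $\pre\omega2\times A$, gives a sequence with sum range $A$. Since $A\ne\emptyset$, its terms can be listed so that the series converges.
\end{proof}

\begin{corollary}\label{cor:nuclear}
For a Fr\'echet space $X$ the following are equivalent, where ``sum range'' refers to convergent series.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $X$ is nuclear.
\item Every sum range is convex.
\item Every sum range is closed.
\item Every sum range is Borel.
\item Every sum range is a coset of an additive subgroup.
\item No sum range has exactly two points.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(a), condition (a) implies the others. If $X$ is not nuclear, apply Theorem~\ref{th:main}(b) to a two-point set, and to an analytic non-Borel subset of a line.
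\end{proof}

\section{Projective subsets of $\pre\omega X$}
In a nuclear Fr\'echet space all sum ranges are convex and closed. In the other separable Fr\'echet spaces, recognizing either property from the terms of the series is as hard as its definition allows.

\begin{theorem}\label{th:complete}
Let $X$ be a separable non-nuclear Fr\'echet space. The sets
\[
\{\mathbf x\in\pre\omega X\mid\SR(\mathbf x)\text{ is convex}\},\qquad\{\mathbf x\in\pre\omega X\mid\SR(\mathbf x)\text{ is closed}\}
\]
are $\bPi^1_2$-complete.
\end{theorem}

\begin{proof}
Convexity says that for all $v,v'$ and $r\in[0,1]$, if $v,v'\in\SR(\mathbf x)$ then $rv+(1-r)v'\in\SR(\mathbf x)$. Closedness is a similar statement about convergent sequences. Each is a universally quantified implication between analytic conditions, so both sets are $\bPi^1_2$.

For hardness we follow the pattern of \cite{AC}. Let $P\subseteq\pre\omega2$ be $\bPi^1_2$-complete, and let $C\subseteq(0,1)$ be a Cantor set. There is an analytic $B\subseteq\pre\omega2\times C$ such that $\xi\in P$ iff $(\xi,r)\in B$ for all $r\in C$. Fix a nonzero $v\in X$, and let
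\[
\mathcal A=\{(\xi,rv)\mid r\in[0,1]\setminus C\text{ or }(\xi,r)\in B\}.
\]
If $\xi\in P$, then $\mathcal A_{(\xi)}$ is the segment $[0,v]$. Otherwise it is a dense proper subset of that segment containing both endpoints, so it is neither convex nor closed. The map of Theorem~\ref{th:param} therefore reduces $P$ to both sets.
\end{proof}

Local convexity enters our argument through Proposition~\ref{prop:embed} and the Hahn--Banach theorem. We do not know what happens without it.

\begin{question}
Is every nonempty analytic subset of a non-locally convex complete metrizable topological vector space a sum range?
\end{question}

\end{document}
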